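\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\col}{\operatorname{col}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Every Hand Counts:\\ A Strict Hierarchy for the Self-Assembly of Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $h$-handed tile assembly model ($h$-HAM), up to $h$ assemblies may combine in one step. Chalk, Fernandez, Huerta, Maldonado, Schweller and Sweet introduced the model to build fractals, and asked whether a shape can be built with fewer hands at the price of a larger scale factor. We show that in general it cannot, and that each additional hand builds new discrete self-similar fractals. For every $h\ge2$ we give an explicit fractal $X_h$ that self-assembles with $k$ hands if and only if $k\ge h$. The constructions are strict and work at scale factor $1$ and temperature $2$. The impossibility result holds at every scale factor and every temperature, and even for shapes that only approximate the scaled fractal to within a bounded distance. Thus every integer $h\ge2$ is the hand complexity of a fractal, and no number of hands is enough to simulate all systems with one hand more.
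\end{abstract}

\section{Introduction}

\subsection{Self-Assembly.}
The designer of a self-assembling system chooses finitely many kinds of components and then gives up control. Whatever can stick together may do so. A design must therefore make the target reachable and also rule out every unintended combination. Infinite fractals are a standard test of what such designs can achieve, because a fixed set of components must reproduce features of every size while leaving most of the plane empty.

\subsection{Tile Assembly Model: Counting Hands.}
In Winfree's abstract tile assembly model (aTAM)~\cite{Winfree}, square tiles attach one at a time to a seed. In the two-handed model (2-HAM), any two assemblies may combine. Chalk et al.~\cite{Chalk} defined the $h$-HAM, in which up to $h$ assemblies combine at once. They called the least number of hands that builds a shape its \emph{hand complexity}, and asked whether hands can be traded for scale.

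Scaling often removes the difference between two models. For instance, the 2-HAM simulates the aTAM at constant scale~\cite{Cannon}. The known advantages of extra hands do not rule out a similar collapse of the $h$-HAM to the 2-HAM. The lower bounds on hands in~\cite{Chalk} apply only to \emph{near perfect} assembly, in which every intermediate assembly must be almost a full stage of the fractal. Caballero, Gomez, Schweller and Wylie~\cite{Caballero} show that more hands save tile types for certain finite shapes, but two hands build any connected finite shape given enough tile types. The hierarchy of Demaine et al.~\cite{Demaine} separates temperatures within the 2-HAM. To our knowledge, no shape was known to self-assemble with some number of hands and yet provably not with two.

\subsection{Strict Self-Assembly of Discrete Fractals.}
Assembly is \emph{strict} if no tile is placed outside the target shape. The usual discrete Sierpinski triangle does not strictly self-assemble in the aTAM~\cite{Lathrop} or the 2-HAM~\cite{Cannon}. Chalk et al.\ built a non-tree Sierpinski triangle with six hands, a scaled version of it with three, and a scaled Sierpinski carpet with two. Later constructions have needed at most two hands. Hendricks and Opseth~\cite{HO} built all ``4-sided'' fractals in the 2-HAM at scale $1$, and found a 3-sided fractal that the 2-HAM cannot build. Hendricks, Opseth, Patitz and Summers~\cite{HOPS} gave a fractal that self-assembles in the 2-HAM but not in the aTAM. Becker, Hader and Patitz~\cite{BHP} showed that many fractals strictly self-assemble even in the aTAM.

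\subsection{Our Results.}
For each $h\ge2$ we define a connected discrete self-similar fractal $X_h$, the \emph{necklace fractal}. We prove that it self-assembles with $k$ hands exactly when $k\ge h$, and that neither scale, nor temperature, nor a bounded error in the shape lowers this threshold. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\caption{Results for the necklace fractal $X_h$, for every $h\ge 2$.}
\label{tab}
\smallskip
\begin{tabular}{lccccc}
\hline
Target & Hands & Scale & Temperature & Self-assembles? & Theorem\\
\hline
$X_h$ & any $k\ge h$ & $1$ & $2$ & Yes & \ref{thm:upper}\\
$X_h$, up to bounded distance & any $k<h$ & any & any & No & \ref{thm:lower}\\
\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. The six-handed construction of~\cite{Chalk} compares sizes by closing a ring of large assemblies and small helpers, and so does ours. We spread the description of a block over its sub-blocks, as is done for substitution tilings by Mozes~\cite{Mozes} and by Durand, Romashchenko and Shen~\cite{DRS}. Here this must be done through contacts of width one, and in such a way that every partial assembly can be completed. The impossibility proof uses a multiple handed analogue of the window movie lemma~\cite{Meunier}.

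\subsection{Outline.}
Section~\ref{sec:def} defines the model and the fractals. Section~\ref{sec:upper} gives the construction. Section~\ref{sec:lower} proves the matching impossibility result and its consequence for simulation. Section~\ref{sec:future} lists open questions.

\section{Definitions and Model}\label{sec:def}

\subsection{Tiles and Assemblies}
A \emph{tile type} is a unit square with a \emph{glue} on each side. Each glue has a non-negative integer strength, and the \emph{null} glue has strength $0$. An \emph{assembly} places tiles, without rotation, on distinct cells of $\mathbb{Z}^2$. Its \emph{shape} is the set of occupied cells. Adjacent tiles whose facing glues are equal and of positive strength form a \emph{bond} of that strength. An assembly is \emph{stable} at temperature $\tau$ if every partition of its tiles into two nonempty sets cuts bonds of total strength at least $\tau$.

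All distances are $\ell_\infty$ distances. The scaled shape $X^c$ replaces each cell of $X$ by a $c\times c$ square of cells.

\subsection{Multiple Handed Tile Assembly Model}
We follow~\cite{Chalk}. A \emph{$k$-HAM system} consists of a finite set of tile types and a temperature $\tau\ge1$. Single tiles are \emph{producible}. If translates of at most $k$ producible assemblies occupy disjoint cells and have a stable union, then the union is producible. We call these translates the \emph{hands} of the step. Each producible assembly thus has an \emph{assembly tree}, whose leaves are its tiles and whose other nodes are stable unions of at most $k$ children.

An assembly $A$ \emph{grows into} $A'$ if $A'$ is the union of a finite or infinite sequence $A=A_0\subseteq A_1\subseteq\cdots$, where each term is obtained by combining the previous one with at most $k-1$ producible assemblies. A system \emph{self-assembles} an infinite shape $X$ if every producible assembly grows into an assembly whose shape is a translate of $X$. This is the notion used in~\cite{Chalk}. It is called \emph{finite} self-assembly in~\cite{Cannon,HO,HOPS}.

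\subsection{Necklace Fractals}
Fix $h\ge2$ and put $\lambda=100h$. The generator $G\subseteq[0,\lambda-1]^2$ is a thin square frame with a staircase of $h-1$ beads strung across it (Figure~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[line width=2pt] (0,0) rectangle (4,4);
\draw[line width=2pt] (0.5,4)--(0.5,3.7) (3.5,0)--(3.5,0.3);
\draw[line width=2pt,gray] (0.5,3.7)--(1,3.7)--(1,2.3)--(2,2.3)--(2,1.3)--(3,1.3)--(3,0.3)--(3.5,0.3);
\foreach \x/\y in {0.5/3.7,1.5/2.3,2.5/1.3,3.5/0.3}
  \filldraw[fill=white] (\x,\y) circle (2.5pt);
\node at (1.3,3.05) {$K_1$};
\node at (2.3,1.85) {$K_2$};
\node at (3.3,0.85) {$K_3$};
\node at (4.25,2) {$F$};
\end{tikzpicture}
\caption{Schematic of the generator for $h=4$. Circles mark the pinches. Tall vertical segments lie near multiples of $100$, and the pinches lie halfway between them.}
\label{fig}
\end{figure}

\paragraph{The Frame.}
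The \emph{quad} at $(x,y)$ is $\{x,x+1\}\times\{y,y+1\}$. Its two columns are \emph{dominoes}, and the two cells of a domino are \emph{mates}. A \emph{route} is the sequence of quads at every second lattice point of a polygonal line, starting at its first vertex. The frame $F$ is the union of the four routes with the following vertices:
\begin{align*}
R_0:\ &(58,0),(0,0),(0,50),(2,50),(2,\lambda-2),\\
&\qquad(46,\lambda-2),(46,\lambda-4),(48,\lambda-4),(48,\lambda-2),(58,\lambda-2);\\
R_1:\ &(60,0),(\lambda-50,0),(\lambda-50,2),(\lambda-48,2),(\lambda-48,0),(\lambda-4,0),(\lambda-4,52);\\
R_2:\ &(\lambda-2,51),(\lambda-2,55);\\
R_3:\ &(\lambda-4,54),(\lambda-4,\lambda-2),(60,\lambda-2).
\end{align*}
The two \emph{halves} of $F$ are $R_0$, in columns up to $59$, and $R_1\cup R_2\cup R_3$, in columns from $60$ on. The first column of $F$ occupies rows $0$ to $51$, and the last column occupies rows $51$ to $56$. Two copies placed side by side therefore touch along a single edge.

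\paragraph{The Beads.}
Put $y_1=\lambda-4$, and $y_i=100(h-i)+3$ for $2\le i\le h$. For $1\le i<h$, the $i$th \emph{bead} is
\begin{align*}
K_i={}&\bigl([100i-50,100i-1]\times\{y_i-1,y_i\}\bigr)\ \cup\ \bigl(\{100i\}\times[y_{i+1},y_i]\bigr)\\
&\cup\ \bigl([100i+1,100i+49]\times\{y_{i+1},y_{i+1}+1\}\bigr).
\end{align*}
The middle term is its \emph{post}. The beads together form the \emph{chain}, and $G$ is the union of the frame and the chain. With $K_0=K_h=F$, we call $K_0,\dots,K_{h-1}$ the \emph{parts} of $G$. Different parts are adjacent only at $h$ \emph{pinches}. Pinch $i$ joins $(100i-51,y_i)\in K_{i-1}$ to $(100i-50,y_i)\in K_i$.

\begin{definition}[Necklace Fractal]
Let $G_0=\{(0,0)\}$ and $G_{n+1}=G_n+\lambda^nG$. The necklace fractal is $X_h=\bigcup_nG_n$.
\end{definition}

A \emph{block of level $n$} is a translate of $G_n$. A block of level $n+1$ consists of one block of level $n$, its \emph{child}, in each \emph{position} $g\in G$. We speak accordingly of the frame, beads and pinches of a block.

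\paragraph{Ports.}
We use six \emph{ports} $\pi\in\{\mathsf W,\mathsf E,\mathsf S_1,\mathsf N_1,\mathsf S_2,\mathsf N_2\}$, with \emph{port cells}
\[
g_{\mathsf W}=(0,51),\quad g_{\mathsf E}=(\lambda-1,51),\quad
g_{\mathsf S_i}=(a_i,0),\quad g_{\mathsf N_i}=(a_i,\lambda-1),
\]
where $a_1=10$ and $a_2=70$. To find port $\pi$ of a block, pass repeatedly to the child in position $g_\pi$, and take the side of the final cell in the direction that $\pi$ names. The cells of $F$ that are not port cells are \emph{ordinary}, and $O$ is the set of ordinary cells. Note that $(0,0)\in O$.

\section{Strict Self-Assembly of the Necklace Fractals}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all $k\ge h\ge2$, there is a $k$-HAM system at temperature $2$ that self-assembles $X_h$ at scale factor $1$.
\end{theorem}

\paragraph{Overview.}
Each block is built from its children. Most steps join two assemblies by two distant bonds of strength $1$, which line up only if the sizes agree. The chain of a block is installed in a single step that closes a ring of $h$ assemblies.

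Two things could go wrong. First, the sub-blocks of a block are built independently, so they could make incompatible guesses about where the block will go. We prevent this by giving blocks \emph{states}, chosen so that matching glues always certify compatible guesses. Second, spare hands could close rings that we did not intend. We put small \emph{helpers} into some of the bonds so that every intended ring takes all $k$ hands, and then show that no other ring can be closed with $k$ hands.

\subsection{Links and Clusters}
A \emph{horizontal link} joins port $\mathsf E$ of a cell of $G$ to port $\mathsf W$ of its eastern neighbor. A \emph{vertical link of type $i$} joins port $\mathsf N_i$ of a cell to port $\mathsf S_i$ of its northern neighbor. In a block, a link is the unit edge where these ports of two children meet.

Measured from the lower left corner of a block of level $n+1$, the midpoint of a link is $\lambda^n p+q$, where $p$ and $q$ do not depend on $n$. If $g$ is the western or southern cell of the link, then $p$ is $g+(1,\frac{51}{\lambda-1})$ or $g+(\frac{a_i}{\lambda-1},1)$. Distinct links have distinct $p$, so their displacement determines $n$. Hence
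\begin{equation}\label{eq:rigid}
\text{a block is determined by the locations of any two of its links.}
\end{equation}

We build each part of $G$ from single cells by a sequence of \emph{merges}. Each merge unites two sets and comes with a \emph{pair} of links between them. For the frame the merges are as follows.
\begin{enumerate}
\item Merge the cells of each domino, by both vertical links.
\item Merge the dominoes of each quad, by both horizontal links.
\item Along each route, merge each quad with the union of the earlier ones, by the two links to the preceding quad. Use type $1$ for both if they are vertical.
\item Merge $R_1$ with $R_2$ by the horizontal links in rows $51$ and $52$. Merge the result with $R_3$ by those in rows $55$ and $56$.
\item Merge the two halves by the horizontal links in rows $0$ and $\lambda-1$.
\end{enumerate}
In a bead, build each column from bottom to top, adding each cell by both vertical links. Then add the columns from west to east, each by its two horizontal links to the preceding column. From now on, \emph{link} means a member of one of these pairs, or one of the $h$ pinches, regarded as a horizontal link.

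A pair is \emph{parallel} if its links join the same two cells. Any other pair involves four distinct cells, at most one of which is a port cell. In each pair we call one link \emph{short} and the other \emph{long}. In a parallel pair the link of type $1$ is short. In any other pair we choose a short link that avoids the port cells. The short links form a spanning tree of each part, and the port cells are leaves.

A merge \emph{splits} a set $S$ if $S$ meets both of the sets being merged. A \emph{cluster} is a nonempty subset $S$ of one part that contains the end cells of both links of every merge that splits $S$. Single cells are clusters, and so are all the sets formed by the merges.

\begin{lemma}\label{lem:cluster}\leavevmode
\begin{enumerate}
\item[(a)] The short links inside a cluster form a spanning tree of it.
\item[(b)] If two disjoint clusters of one part are joined by at least two links, then these links are exactly one pair, and the union is a cluster.
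\item[(c)] A cluster of $F$ is a single cell or a union of dominoes.
\item[(d)] A cluster that meets both halves of $F$ is $F$. A cluster that contains the cells at both pinches of its part is the whole part.
\end{enumerate}
\end{lemma}

\begin{proof}
The merges of a part form a binary tree, so exactly $|S|-1$ of them split a nonempty subset $S$. Every link inside $S$ belongs to one of these merges. Thus $S$ contains at most $2|S|-2$ links, with equality exactly for clusters. The links inside a cluster form $|S|-1$ whole pairs. This gives (a) and (b).

For (c), let $g\in S$ with $|S|\ge2$, and take the first merge involving $g$ that splits $S$. The only cell of $S$ on the side of $g$ is $g$ itself. So the pair is parallel, and $S$ contains the mate of $g$.

For (d), suppose $S$ meets both halves. It contains the pair of step 5, so it meets $R_1$ and $R_3$. It therefore contains the second pair of step 4, and then the first. Hence it meets the first and last quad of every route. Backward induction along each route shows that it contains all pairs of step 3. Every domino contains an end of a link from steps 3 to 5, so $S=F$ by (c). The two pinches of $F$ lie in different halves. In a bead, the same backward induction gives all horizontal links, and then all vertical links of the post.
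\end{proof}

\subsection{States and Connector Glues}
The state of a block has two components. Its \emph{header} says what is to happen at its six ports. Its \emph{table} carries headers on behalf of larger blocks.

\paragraph{Colors and Headers.}
A \emph{color} is a rooted tree of depth at most $k$ in which each internal node has six children, indexed by the ports. Each edge is marked with a cell of $G$, and each node with a positive integer at most $6^{k+1}$. The integer at the root must occur nowhere else in the tree. A \emph{name} is a pair $(g,\kappa)$ of a cell and a color. A \emph{header} $\eta$ assigns an ordered pair of names $\eta(\pi)$ to each port $\pi$. There are finitely many headers.

The color $\col(\eta)$ is formed as follows. For each port $\pi$, let $(g,\kappa)$ be the first name of $\eta(\pi)$. The $\pi$-edge of a new root is marked $g$ and leads to a copy of $\kappa$ cut off at depth $k-1$. The root gets the least positive integer not yet used in this tree.

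For $g\in G$ we define a header $\eta^g$. Let $\nu=(g,\col(\eta))$. Every port gets $(\nu,\nu)$, with the following exceptions when $g=g_\pi$ is a port cell. If $\eta(\pi)=(\alpha,\beta)$, then port $\pi$ keeps $(\alpha,\beta)$, and the ports of types $1$ and $2$ that face the mate of $g$ get $(\nu,\alpha)$ and $(\nu,\beta)$ respectively.

Choose a periodic point $\eta_0$ of the map $\eta\mapsto\eta^{(0,0)}$. Let $\HH$ be the set of headers reachable from $\eta_0$ by the maps $\eta\mapsto\eta^g$. Each member of $\HH$ equals $\eta^g$ for some $\eta\in\HH$. The cell $g$ can be read from its names, and we call it the position of that header. The color of every name that occurs in $\HH$ lies in $\col(\HH)$. For each $\kappa\in\col(\HH)$, fix a map $\dec_\kappa$ from $\HH$ onto $\{\eta\in\HH:\col(\eta)=\kappa\}$.

\paragraph{States.}
A \emph{state} is a pair $(\eta,\phi)$, where $\eta\in\HH$ and the table $\phi\colon O\to\HH$ is arbitrary. A state $(\eta^g,\phi')$ is a \emph{$g$-child} of $(\eta,\phi)$ under the following conditions.
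\begin{itemize}
\item If $g$ is ordinary, then $\phi'$ agrees with $\phi$ on $O\setminus\{g\}$, and $\dec_{\col(\eta)}(\phi'(g))=\eta$.
\item If $g$ is a port cell, then $\phi'=\phi$.
\item If $g$ lies in a bead, then $\phi'$ is unrestricted.
\end{itemize}
Thus an ordinary child overwrites one entry of the table with its parent's header. No single child knows the whole state of its parent, but the two children in a domino know it together. Every state has children in all positions.

\paragraph{Connector Glues.}
We define the glue of a state $(\eta,\phi)$ at a port $\pi$. Write $\eta(\pi)=((g,\kappa),\mu)$. If no link ends at port $\pi$ of the cell $g$, the glue is null. Otherwise let $\ell$ be that link and $g'$ its other cell. The glue has strength $1$ and records $\ell$ and $\kappa$. If both $g$ and $g'$ lie in $F$, it also records the restriction of $\phi$ to $O\setminus\{g,g'\}$, together with
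\begin{itemize}
\item the header $\dec_\kappa(\phi(g))$, if $g$ and $g'$ are both ordinary;
\item the name $\mu$, if $g$ is a port cell and $g'$ is its mate;
\item the $i$th name at port $\pi'$ of the header $\dec_\kappa(\phi(g))$, if $g$ is the mate of $g'=g_{\pi'}$ and $\ell$ has type $i$.
\end{itemize}
Three facts follow directly. Children of the same state show equal glues at the two ends of each link. A $g_\pi$-child shows its parent's glue at port $\pi$. All remaining ports of children show the null glue.

\begin{lemma}\label{lem:merge}
Let $S$ and $S'$ be disjoint clusters joined by a pair. Assign to each $g\in S$ a $g$-child of $(\eta,\phi)$, and to each $g\in S'$ a $g$-child of $(\eta',\phi')$. If the glues agree on both links of the pair, then all the assigned states are children of a single state.
\end{lemma}

\begin{proof}
The glues give $\col(\eta)=\col(\eta')$, which suffices in a bead. Suppose the clusters lie in $F$. If the pair is not parallel, its short link shows that $\eta=\eta'$. Its two links have no cell in common, so together they show that $\phi=\phi'$.

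If the pair is parallel, then $S=\{g\}$ and $S'=\{g'\}$ for mates $g,g'$, by Lemma~\ref{lem:cluster}(c). If both cells are ordinary, then $\eta=\eta'$ and the tables agree outside $\{g,g'\}$. Replacing $\phi(g)$ by $\phi'(g)$ in $(\eta,\phi)$ gives a common parent. If instead $g=g_\pi$, then the tables agree outside $g'$, and the two links give the two names in the equality $\eta(\pi)=\eta'(\pi)$. Hence $\eta^g=(\eta')^g$, and $(\eta',\phi)$ is a common parent.
\end{proof}

\begin{lemma}\label{lem:extend}
For every state $s_0$ there are states $s_1,s_2,\dots$ such that $s_n$ is a child of $s_{n+1}$ for all $n$, and is a $(0,0)$-child for all large $n$.
\end{lemma}

\begin{proof}
We choose the parents one at a time. Let the current state be $(\eta,\phi)$, in position $g$. If $g$ is not ordinary, we may take any header $\zeta\in\HH$ with $\zeta^g=\eta$ and keep the table.

If $g$ is ordinary, then all names of $\eta$ equal one name $(g,\kappa)$. The parent's header must be $\dec_\kappa(\phi(g))$, and this choice is valid. The parent's entry at $g$ is unconstrained, so we leave it unspecified until position $g$ next occurs. At that time we can set it to obtain any parent header we like. Entries that are never needed are filled in arbitrarily.

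The header is therefore forced at most $|O|$ times. At all other times we retrace a path from $\eta_0$ to the current header, and after reaching $\eta_0$ we go backward around its periodic orbit. After the last forced choice this plan runs undisturbed.
\end{proof}

\subsection{Formation of Base Blocks}
A \emph{base block} is a block of level $k$. Inside it take the short links and the pinches $1,\dots,h-1$ of every sub-block of level $1,\dots,k$. By induction on the level, these form a spanning tree of its cells. The \emph{central edge} of this tree is the short link between the two halves of the base block itself.

Fix a port $\pi$ and $j<k$. Since port cells are leaves, the sub-block of level $j$ at port $\pi$ is attached to the rest of the tree by a single edge $e_j^\pi$. The edges $e_0^\pi,e_1^\pi,\dots$ occur in this order along a path from the port. Define the \emph{padding} of a link by
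\[
p(\ell)=\begin{cases}k-2&\text{if $\ell$ is long,}\\ k-h&\text{if $\ell$ is pinch $1$,}\\ 0&\text{otherwise.}\end{cases}
\]

\paragraph{The Tile Set.}
There is one tile type for each state $s$ and each cell of $G_k$. At the six ports, the tiles for $s$ carry the connector glues of $s$. Each tree edge carries a glue that is unique to that edge and to $s$. All other sides are null.

Tree glues have strength $2$, with one exception. If $\pi\in\{\mathsf W,\mathsf S_1,\mathsf S_2\}$ and the glue of $s$ at $\pi$ records the link $\ell$, then the edges $e_j^\pi$ with $j<p(\ell)$ have strength $1$. These weak edges cut off a series of $p(\ell)$ subtrees, called \emph{helpers}. What remains of the base block is its \emph{core}, which contains the central edge. Each helper has exactly two glues of strength $1$. A \emph{fragment} is a subtree of one core or one helper.

\paragraph{Legal Tilings.}
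Take a block of level at least $k$. Assign states to it and to all its sub-blocks of level at least $k$, so that a child in position $g$ always gets a $g$-child of its parent's state. Tile each base block according to its state. We call the result a \emph{legal tiling}. Its bonds are the tree edges of its base blocks and the links of its sub-blocks of level greater than $k$, the block itself included. By Lemma~\ref{lem:extend}, every legal tiling extends to a legal tiling of a block of the next level.

\subsection{No Other Assemblies Form}
A block may be used before its chain is installed, so we must allow for missing chains. The only \emph{draft} of a base block is the block itself. A draft of a larger block is a union of drafts of all children in its frame, and of either all or none of the children in its chain. A draft contains the base blocks at all six ports. A \emph{piece} is given by a block $Q$ of level greater than $k$ and a cluster $S\ne F$. It is a union of drafts of the children of $Q$ in the positions $S$.

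\begin{definition}[Sound Assembly]
A stable assembly $A$ is \emph{sound} if it is a subassembly of a legal tiling of some block $Q$ and the following hold.
\begin{enumerate}
\item The base blocks that $A$ meets form a piece in $Q$.
\item $A$ meets each of them in a subtree that contains the central edge.
\item $A$ contains both tiles at every link between two of them.
\end{enumerate}
\end{definition}

Excluding $S=F$ loses nothing. A union of drafts over $F$ is a draft of $Q$, so it is a piece with a one-cell cluster in a block of the next level.

\begin{lemma}\label{lem:sound}
Every producible assembly is a fragment or is sound.
\end{lemma}

\begin{proof}
We show that a stable union of at most $k$ hands, each a fragment or sound, is again a fragment or sound. We use induction on the number of hands.

Suppose two hands share a bond of strength $2$. They then meet the same core or helper of the same base block, with the same state. They cannot both be sound, since they would overlap at its central edge. Their union is thus a fragment or is sound, and we have one hand fewer.

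We may now assume that all bonds between hands have strength $1$. By stability, the multigraph of hands and bonds contains a cycle, possibly of length two. We will show that \emph{any such cycle has $k$ hands and a sound union}. This proves the lemma.

\paragraph{Contacts.}
Call a hand \emph{main} if it is sound or is a fragment of a core. The piece of a core fragment is its base block, regarded as a child in some legal tiling.

Suppose a main hand contains a tile of a helper. By stability it contains the bond at that port, and so it contains all the weak edges leading there. Thus a main hand never exposes a strength-$1$ glue of a helper. The cycle therefore consists of some number $t$ of main hands, joined cyclically by $t$ \emph{contacts}. At a contact, ports of two base blocks meet with equal glues. If these glues record the link $\ell$, the cycle passes through exactly $p(\ell)$ helper fragments there. Counting hands gives
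\begin{equation}\label{eq:budget}
t+\sum_{\text{contacts}}p(\ell)\le k.
\end{equation}

\paragraph{Views.}
Let $A$ be a main hand of the cycle, with piece given by $Q$ and $S$. Its two \emph{ends} are the ports at which it makes its contacts. The cell across an end lies outside the piece, so it belongs to another hand of the cycle. Each end is a port of $Q$, or a link of $Q$ that leaves $S$, or pinch $1$ or $h$ of a block $B$ whose chain is missing from a draft in the piece.

Suppose the last case occurs, and choose $B$ of least level. The tiles of $A$ in each half of the frame of $B$ are connected, and $A$ contains both links between the halves. So $A$ contains a closed path in this frame that uses each of these two links once. A ray drawn north from the first bead, along the line between the halves, crosses this path once. Hence the path surrounds the missing chain. The other hands of the cycle form a connected set disjoint from $A$, so they all lie inside the path. By the choice of $B$, every possible end of $A$ other than the two pinches of $B$ faces a cell outside the square of $B$. Therefore the ends of $A$ are these two pinches.

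A \emph{view} consists of a block with a state, a cluster, and two distinct ends with non-null glues. Each end is a port of a child in the cluster. It must be either \emph{inner}, meaning at a link of the block that leaves the cluster, or \emph{outer}, meaning a port of the block. At least one end must be inner. We give each main hand a view as follows.
\begin{itemize}
\item If its ends are the pinches of a missing chain of $B$, use $B$ and the cluster $F$.
\item If both ends are ports of $Q$, use a parent of $Q$ and the one-cell cluster at the position of $Q$. At most one port of $Q$ is a port of the parent, so this is a view. We call it \emph{lifted}.
\item Otherwise use $Q$ and $S$.
\end{itemize}
If the block of a view has header $\eta$, then an inner end shows the color $\col(\eta)$. An outer end at port $\pi$ shows the link and color determined by the first name of $\eta(\pi)$.

\paragraph{Loops.}
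For $d\le k$, a \emph{$d$-loop} is a cyclic list of at most $d$ views, each with a first and a last end. The last end of each view and the first end of the next must show the same link from opposite sides, and their colors must agree down to depth $d$. We again call these junctions contacts. Our cycle gives a $k$-loop. A view is \emph{flat} if both ends are inner, \emph{rising} if its last end is outer, and \emph{falling} if its first end is outer.

We claim that a $d$-loop whose views are not all flat has both a rising and a falling view. Otherwise, after reversing it if necessary, it has $j\ge1$ rising views and no falling view. Start at an inner end, with color $\kappa$, and go once around. A flat view keeps the color. A rising view passes to a color whose truncation is a child subtree of the previous color. So after $i$ rising views, the current color agrees down to depth $d-i$ with a subtree of $\kappa$ rooted at depth $i$. Since $j\le d$, the integer at the root of $\kappa$ occurs again at depth $j$. This contradicts the definition of a color.

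\paragraph{Cycles with a Long Link.}
Suppose some contact shows a long link. Then $t\le2$ by~\eqref{eq:budget}. If $t=1$, the only view is flat, and its cluster contains both cells of a link that leaves it. This is absurd, so $t=2$.

If one view rises and the other falls, then one contact is outer on both sides. The squares of the two blocks then lie on opposite sides of a line. But the other contact is inner on both sides, so it lies in the interior of both squares. This is impossible, so both views are flat. By~\eqref{eq:rigid} their blocks coincide. Their clusters $S$ and $S'$ lie in the part that contains the long link.

These clusters are disjoint. If one is a single cell, this holds because a link that leaves the other ends at that cell. Otherwise neither view is lifted, and a common cell would make the two hands overlap at a central edge. By Lemma~\ref{lem:cluster}(b), the two contacts form a pair and $S\cup S'$ is a cluster.

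If $S$ or $S'$ is a single cell, the pair is parallel. The ends on that child are then $\mathsf N_1,\mathsf N_2$ or $\mathsf S_1,\mathsf S_2$, and they lie in different halves of it. For a lifted view, Lemma~\ref{lem:cluster}(d) would make the cluster of the hand's own piece equal to $F$, which is excluded. So neither view is lifted. For a core fragment, it follows that the fragment contains the central edge.

By Lemma~\ref{lem:merge}, the two main hands lie in one legal tiling. Together with the helper fragments they form a sound assembly, and the cycle has $2+(k-2)=k$ hands.

\paragraph{Cycles without a Long Link.}
Let $\Delta$ be the graph on $G$ formed by the short links and the pinches. It consists of $h$ trees joined in a ring. So it has exactly one cycle, which contains every pinch.

Consecutive views that meet at inner ends define a walk in $\Delta$. The walk uses the link of each contact, and crosses each cluster along the tree of Lemma~\ref{lem:cluster}(a). It never immediately reverses an edge. If it is closed and nonempty, it must therefore use all $h$ pinches, and it can use them only as contacts.

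Suppose our $d$-loop has a view that is not flat. Then it contains a run $V_1,\dots,V_j$, with $j\ge2$, in which $V_1$ falls, $V_j$ rises, and the views between them are flat. Let $\pi$ and $\pi'$ be the outer ends of $V_1$ and $V_j$. The run defines a walk from $g_\pi$ to $g_{\pi'}$. If $\pi=\pi'$, the contacts within the run include all $h$ pinches. Then $j\ge h+1$ and pinch $1$ contributes padding $k-h$, contradicting~\eqref{eq:budget}. So $\pi\ne\pi'$.

Let $\eta$ and $\eta'$ be the headers of the blocks of $V_1$ and $V_j$. The colors $\col(\eta)$ and $\col(\eta')$ agree down to depth $d$. So the first names of $\eta(\pi')$ and $\eta'(\pi')$ have the same cell, and their colors agree down to depth $d-1$. Replace the run by a lifted view whose ends are the ports $\pi$ and $\pi'$ of the block of $V_1$. The result is a shorter $(d-1)$-loop. The links at its contacts are among the old ones, so~\eqref{eq:budget} still holds.

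Repeat this until all views are flat. The final loop defines a closed walk, so its contacts include all $h$ pinches. The original contacts therefore include them too, and~\eqref{eq:budget} gives $t\le h$. Hence no replacement took place. The original views are flat, their contacts are exactly the $h$ pinches, and the cycle has $h+(k-h)=k$ hands.

By Lemma~\ref{lem:cluster}(d), the clusters of these views are the $h$ whole parts. The view with cluster $F$ belongs to a block $B$ with a missing chain, say of level $n+1$. Let the view with cluster $K_i$ belong to a block of level $n_i+1$. Adding horizontal distances around the cycle gives
\[
\sum_{i=1}^{h-1}100\,\lambda^{n_i}=100(h-1)\lambda^n.
\]
Since $\lambda>h-1$, no $n_i$ exceeds $n$, and so all of them equal $n$. The beads thus sit exactly in the missing chain of $B$. All contacts show the color of the header of $B$, so the states in the beads are children of the state of $B$. The union is sound.
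\end{proof}

\subsection{Infinite Assembly}
For two hands, the next lemma is a special case of a result of Doty~\cite{Doty}.

\begin{lemma}\label{lem:grow}
In any $k$-HAM system, if $A\subseteq A'$ are both producible, then $A$ grows into $A'$.
\end{lemma}

\begin{proof}
If $A\ne A'$, take a lowest node $N$ of an assembly tree of $A'$ that meets $A$ but is not contained in it. Each child of $N$ is contained in $A$ or disjoint from it, and at most $k-1$ are disjoint from it. These combine with $A$ to form $A\cup N$, which is stable because $A$ and $N$ are stable and share a tile. Repeat with $A\cup N$ in place of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first show that every legal tiling of a block is producible once the helpers at the block's own ports are removed. Cores and helpers are producible, since they are trees of strength-$2$ bonds. For a larger block, build the children by induction and then carry out the merges in order. Each merge closes a ring of two assemblies and $k-2$ helpers. Finally, close the ring of the $h$ parts and the $k-h$ helpers of pinch $1$. A ring of stable assemblies joined by strength-$1$ bonds is stable at temperature $2$.

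Now let $A$ be producible. By Lemma~\ref{lem:sound} it lies in a legal tiling of a block $Q_0$. By Lemma~\ref{lem:extend} this extends to nested legal tilings of blocks $Q_0\subset Q_1\subset\cdots$, where $Q_n$ is in position $(0,0)$ of $Q_{n+1}$ for all large $n$. Their union has the shape of a translate of $X_h$.

Let $A_n$ be the tiling of $Q_n$ without the helpers at its ports. Since $(0,0)$ is not a port cell, $A_{n+1}$ contains the whole tiling of $Q_n$ for large $n$. By Lemma~\ref{lem:grow}, $A$ grows into such an $A_{n+1}$, and through all later ones into the union.
\end{proof}

\section{Impossibility Results}\label{sec:lower}

With fewer than $h$ hands, some assembly must reach well across a pinch before the ring through that pinch is closed. This happens at every level. We cut two such assemblies of different levels at the pinch and join a side of one to the opposite side of the other. The result does not fit anywhere in the fractal.

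\subsection{Splicing Assemblies}
Fix a multiple handed system and a finite set $Z$ of cells. A \emph{split assembly} is a producible assembly $A$ with a partition $A^-\cup A^0\cup A^+$ of its tiles. Here $A^0\neq\emptyset$ is the set of its tiles in $Z$, and no tile of $A^-$ is adjacent to a tile of $A^+$.

\begin{lemma}\label{lem:splice}
Split assemblies can be assigned signatures from a finite set so that the following holds. If $A$ and $B$ have the same signature, and $A^-$ and $B^+$ occupy disjoint cells, then $A^-\cup A^0\cup B^+$ is producible.
\end{lemma}

\begin{proof}
Fix an assembly tree for each split assembly $A$. For a node $N$, write $N^\pm=N\cap A^\pm$, and call $N\cap A^0$ its \emph{trace}. A node with empty trace is connected, so it lies in $A^-$ or in $A^+$. The nodes with a given nonempty trace $U$ form a path in the tree. Let $a_U$ be the lowest of them and $\bar a_U$ the highest. If $|U|=1$, then $a_U$ is a leaf. Otherwise its children are the nodes $\bar a_V$ for the maximal traces $V\subsetneq U$, together with some nodes of empty trace.

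The signature records $A^0$, the set of traces, and the following data for each nonempty trace $U$.
\begin{itemize}
\item The number of children of $a_U$ that lie in $A^+$.
\item For each partition of $U$ into two nonempty sets, the least cost of extending it to a partition of $U\cup a_U^+$, capped at $\tau$. The cost is the total strength of the cut bonds that have an end in $a_U^+$.
\end{itemize}
There are finitely many signatures. Let $B$ have the same signature as $A$, with nodes $b_U$ and $\bar b_U$. We show by induction on $|U|$ that
\[
C_U=a_U^-\cup U\cup b_U^+\qquad\text{and}\qquad \bar C_U=\bar a_U^-\cup U\cup\bar b_U^+
\]
are producible. Taking $U=A^0$ then proves the lemma.

If $|U|=1$, then $C_U$ is a tile. Otherwise it is the disjoint union of the $\bar C_V$ for the maximal traces $V\subsetneq U$, the children of $a_U$ in $A^-$, and the children of $b_U$ in $B^+$. These are exactly as many as the children of $a_U$, so it remains to check stability.

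Consider a cut of $C_U$ that does not separate $U$. The side without $U$ contains tiles of $a_U^-$ or of $b_U^+$. In the first case, every bond that leaves this set of tiles in $a_U$ is cut, and these bonds have strength at least $\tau$. The second case is symmetric. Now consider a cut that separates $U$, and let $f$ be the recorded cost for this partition of $U$. The cut bonds with an end in $b_U^+$ have strength at least $f$. If $f<\tau$, then the cut bonds inside $a_U^-\cup U$ have strength at least $\tau-f$, because $a_U$ is stable. So $C_U$ is stable.

Next replay the steps from $a_U$ to $\bar a_U$ on $C_U$, adding at each step only the new children that lie in $A^-$. Each result is stable. A cut that separates the previous assembly has strength at least $\tau$. Any other cut isolates a set of new tiles, and these still have all the bonds they had in the corresponding node of $A$. Replaying the steps from $b_U$ to $\bar b_U$ in the same way, with the children in $B^+$, produces $\bar C_U$.
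\end{proof}

\subsection{The Necklace Fractal Requires $h$ Hands}
Fix a scale factor $c\ge1$ and an integer $r\ge0$. Let $Y$ be the set of cells within distance $r$ of $X_h^c$. In this subsection all blocks are scaled by $c$, and $u_n=c\lambda^n$ is the side length of a block of level $n$. We first show that tall paths occur only near certain vertical lines.

\begin{lemma}\label{lem:tall}
Let $u=u_m\ge10(r+1)$. Every path in $Y$ of vertical extent at least $15u$ has a cell whose $x$-coordinate is within $5u$ of a multiple of $100u$.
\end{lemma}

\begin{proof}
Call a row of $X_h$ \emph{bare} if the $x$-coordinates of all its cells lie in $[-4,3]$ modulo $100$. A row is bare unless its index modulo $\lambda$ lies in $[-5,4]$ or within $1$ of some $y_i$. So any $11$ consecutive rows include a bare one. By self-similarity, $X_h^c\subseteq X_h^u$. The path crosses the middle line of a bare row scaled by $u$, and there it is within $r$ of one of the scaled cells of that row.
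\end{proof}

Next we check that pinches remain narrow in $Y$. Put $\delta=2r+2$ and choose $j$ with $u_j>\delta$. Take coordinates with the origin at the midpoint of a pinch, and identify cells with their centers. Let $Z$ be the set of cells within distance $3u_j$ of the origin, and put
\begin{align*}
\Omega^-&=\{(x,y): x<0,\text{ and } y\ge-u_j\text{ if }x\ge-\delta\},\\
\Omega^+&=\{(x,y): x>0,\text{ and } y\le u_j\text{ if }x\le\delta\}.
\end{align*}

\begin{lemma}\label{lem:pinch}
A block of level at least $j$ lies in $\Omega^-$ if its port $\mathsf E$ is at the origin, and in $\Omega^+$ if its port $\mathsf W$ is at the origin. If a cell within $r$ of $\Omega^-$ is equal or adjacent to a cell within $r$ of $\Omega^+$, then both lie in $Z$.
\end{lemma}

\begin{proof}
A cell within $\delta$ of the east side of a block lies in a sub-block of level $j$ on that side. This sub-block is reached through positions in the last column of $G$, all of which are in row $51$ or above. So it contains port $\mathsf E$ or lies above that port. The west side is similar, because the first column of $G$ ends at row $51$.

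For the last statement, the two cells give points of $\Omega^-$ and $\Omega^+$ at distance less than $\delta$. Both points then satisfy $|x|\le\delta$ and $|y|\le u_j+\delta$, and $u_j+\delta+r<3u_j$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a system with fewer than $h$ hands, at any temperature. Suppose that for every $n$, some producible assembly lies in $Y$ and comes within distance $r$ of every cell of $G_n^c$. Then some producible assembly has no translate contained in $Y$.

In particular, $\Gamma$ does not self-assemble $X_h^c$, nor any shape at finite Hausdorff distance from $X_h^c$, for any $c$.
\end{theorem}

\begin{proof}
The second statement follows from the first by taking $r$ to be the Hausdorff distance. With one hand only single tiles are producible, so we may assume that $h\ge3$.

\paragraph{Marks.}
Let $n$ be large, and consider the beads and pinches of the block $G_{n+1}^c$. Let $Z_i$ be the copy of $Z$ at pinch $i$. Among the cells of $Y$ outside these zones, let $Y_i$ consist of those within $r$ of bead $i$, for $1\le i<h$. Let $Y_0=Y_h$ consist of those within $r$ of the rest of $X_h^c$.

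Children in different parts are at distance at least $u_n$, except for four children at each pinch. Two of these lie to its west, one at the pinch and one directly above. The other two lie to its east, one at the pinch and one directly below. By Lemma~\ref{lem:pinch}, the first two lie in $\Omega^-$ and the last two in $\Omega^+$. So $Y_0,\dots,Y_{h-1}$ are disjoint and mutually non-adjacent. Among these sets, $Z_i$ is adjacent only to $Y_{i-1}$ and $Y_i$.

For $1\le i<h$, let the \emph{mark} $M_i$ be the set of cells of $Y_i$ in one row through the middle of post $i$. Let $M_0=M_h$ be the set of cells of $Y_0$ at distance at least $u_n/10$ from both pinch $1$ and pinch $h$. Each mark separates the two zones of its part within that part. The sets
\[
M_0,\ Z_1,\ M_1,\ Z_2,\ \dots,\ M_{h-1},\ Z_h
\]
are therefore arranged in a ring: a path in $Y$ that leaves one of them must meet a neighbor in this cyclic list before it meets any other member.

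\paragraph{An Assembly That Crosses a Pinch.}
The hypothesis gives a producible assembly in $Y$ that meets $M_0$ and $Z_2$. It therefore meets at least two marks. Let $A_n$ be a lowest node of its assembly tree that meets two marks. This node has at most $h-1$ children, each meeting at most one mark. \emph{So $A_n$ misses some mark.}

Since $A_n$ is connected, it contains a path from $M_{i-1}$ through $Z_i$ to $M_i$, for some $i$. The zone $Z_i$ and the missed mark cut the ring into two arcs. Move the origin to pinch $i$. We obtain a split assembly in which $A_n^-$ consists of the tiles in the arc containing $M_{i-1}$, and $A_n^+$ of those in the arc containing $M_i$. Each side contains a path from the boundary of $Z$ to its mark.

At least one arc does not contain $M_0$. Choose such an arc and call that side \emph{confined}. If $A_n^+$ is confined, then $i<h$, and its tiles lie within $r$ of beads $i,\dots,h-1$ or within $u_n/10$ of one of the pinches $i+1,\dots,h$. So they lie within $r$ of $\Omega^+$ and within $\lambda u_n$ of the origin. The same holds with $\Omega^-$ if $A_n^-$ is confined.

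\paragraph{Splicing Two Levels.}
Infinitely many $A_n$ have the same signature and the same confined side. Choose two of them, $A_m$ and $A_n$, with $m$ large and $n\ge m+2$, and put $u=u_m$. Suppose the $+$ side is confined. The other case is the same with the two sides exchanged.

Within distance $\lambda u$ of the origin, the tiles of $A_n^-$ lie within $r$ of the block of level $n$ whose port $\mathsf E$ is at the origin. By Lemma~\ref{lem:pinch}, $A_n^-$ and $A_m^+$ occupy disjoint cells. By Lemma~\ref{lem:splice},
\[
C=A_n^-\cup A_n^0\cup A_m^+
\]
is producible. We find two tall paths in $C$.

First, follow the path in $A_n^-$ from the boundary of $Z$ toward its mark, and stop on reaching distance $30u$ from the origin. This portion stays within $r$ of the sub-block of level $m+1$ at the port. The cells of $G$ within distance $32$ of $g_{\mathsf E}$ lie in the last four columns, and those within distance $32$ of $g_{\mathsf W}$ lie in the first four. So this portion stays in the strip $|x|\le5u$. Its vertical extent is therefore at least $15u$.

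Second, take the path in $A_m^+$ from the boundary of $Z$ to its mark. The mark lies in the middle of a post of height at least $100u$. So a final portion of the path, of vertical extent at least $15u$, stays within $r$ of the post. On this portion $48u\le|x|\le52u$.

Suppose a translate of $C$ lay in $Y$. By Lemma~\ref{lem:tall}, each of the two paths would come within $5u$ of a multiple of $100u$. These two multiples would differ by at least $33u$ and at most $67u$, which is impossible.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give the hierarchy.

\begin{corollary}\label{cor:main}
For every $h\ge2$, the fractal $X_h$ self-assembles in the $k$-HAM if and only if $k\ge h$. In particular, its hand complexity is exactly $h$.
\end{corollary}

\subsection{Fewer Hands Cannot Simulate More}
Simulation of one tile system by another usually allows a bounded amount of extra growth around each scaled assembly~\cite{Demaine}. We rule out even the following weak form, which ignores dynamics. Say that $\Gamma'$ \emph{imitates} $\Gamma$ if there are $c$ and $r$ with two properties. Every shape producible in $\Gamma'$ is, up to translation, within Hausdorff distance $r$ of the $c$-scaling of a shape producible in $\Gamma$. Conversely, every such scaling is within Hausdorff distance $r$ of a shape producible in $\Gamma'$.

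\begin{corollary}
For every $h\ge2$ there is an $h$-HAM system at temperature $2$ that is not imitated by any system with fewer hands, at any temperature.
\end{corollary}

\begin{proof}
Take the system of Theorem~\ref{thm:upper} with $k=h$. Each of its producible assemblies fits in $X_h$, and for each $n$ one of them lies in $X_h$ and covers $G_n$. An imitating system would satisfy the hypothesis of Theorem~\ref{thm:lower}, while all its producible assemblies would fit in $Y$.
\end{proof}

\section{Future Work}\label{sec:future}

The necklace fractals show that every hand complexity occurs, but they do not classify the fractals of a given hand complexity. Can hand complexity be computed from the generator? Even the two-handed case is unresolved, and the conjecture of~\cite{HOPS} that the H fractal self-assembles in the 2-HAM is a natural test.

Our tile sets are finite but very large, and our generator has side $100h$. We have not tried to optimize either. How small can a generator of hand complexity $h$ be, and how few tile types can build its fractal?

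Finally, Theorem~\ref{thm:upper} uses a different tile set for each $k$, because an extra hand can create errors as well as opportunities. Does every shape that self-assembles with $h$ hands also self-assemble with $h+1$? The related question of~\cite{Chalk}, whether one two-handed system can always be made safe against steps with more hands, is not settled by our results.

\end{document}
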